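\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\R{\mathbb R}
\def\Om{\Omega}
\def\De{\Delta}
\def\na{\nabla}
\def\pa{\partial}
\def\ep{\epsilon}
\def\de{\delta}
\def\la{\lambda}
\def\ga{\gamma}

\begin{document}

\title[Optimal compactness ranges for quasilinear equations]{Optimal compactness ranges and infinitely many solutions for quasilinear elliptic equations with double critical terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<N$, $0<s<p$, $\mu\ge0$, let $\Om\subset\R^N$ be a bounded $C^2$ domain with $0\in\bar\Om$, and let $a\in C^1(\bar\Om)$. We consider
\[
-\De_pu=\mu|u|^{p^*-2}u+\frac{|u|^{p^*(s)-2}u}{|x|^s}+a(x)|u|^{p-2}u\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om .
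\]
Under the usual geometric conditions, we find the exact range of $(N,p,s)$ in which bounded sequences of solutions of the subcritical approximations are compact. Throughout this range we obtain solutions of arbitrarily large energy. If $0\in\pa\Om$ and the principal curvatures at $0$ are nonpositive and not all zero, the range is $N>p$ for $\mu=0$ and $N>p+ps$ for $\mu>0$, and no sign condition on $a$ is needed. The earlier result of Wang and Xiang required $N>p^2+p$ and $a(0)>0$. We also show that without a geometric condition there may be no nontrivial solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix $1<p<N$ and $0<s<p$, and put
\[
m=\frac{N-p}{p},\qquad p^*=\frac Nm,\qquad q=p^*(s)=\frac{N-s}{m}.
\]
Let $\Om\subset\R^N$ be a bounded $C^2$ domain with $0\in\bar\Om$ and outward unit normal $\nu$. This paper is concerned with the problem
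\begin{equation}\label{P}
\begin{cases}
-\De_pu=\mu|u|^{p^*-2}u+\dfrac{|u|^{q-2}u}{|x|^s}+a(x)|u|^{p-2}u&\text{in }\Om,\\
u=0&\text{on }\pa\Om,
\end{cases}
\end{equation}
where $\De_pu=\operatorname{div}(|\na u|^{p-2}\na u)$, $\mu\ge0$ and $a\in C^1(\bar\Om)$. Its solutions are the critical points in $W_0^{1,p}(\Om)$ of
\[
I(u)=\frac1p\int_\Om\big(|\na u|^p-a|u|^p\big)dx-\frac\mu{p^*}\int_\Om|u|^{p^*}dx-\frac1q\int_\Om\frac{|u|^q}{|x|^s}dx .
\]
The exponent $p^*$ is critical for the Sobolev inequality, and $q$ is critical for the Hardy--Sobolev inequality \cite{CKN}.

The study of such problems goes back to Brezis and Nirenberg \cite{BN}. When the weighted term is absent and $a$ is a positive constant, infinitely many solutions were found by Devillanova and Solimini \cite{DS} for $p=2$, $N>6$, and by Cao, Peng and Yan \cite{CPY} for $N>p^2+p$.

When the weighted term is present and $0\in\pa\Om$, the shape of $\pa\Om$ at $0$ matters. For $p=2$, $\mu=0$ and $-\De-a$ coercive, Ghoussoub and Robert \cite{GR} found infinitely many solutions in every dimension $N\ge3$, provided that
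\begin{equation}\label{G1}
\text{the principal curvatures of $\pa\Om$ at $0$ are nonpositive and not all zero.}
\end{equation}
(Balls have positive curvatures.) Yan and Yang \cite{YY} allowed $\mu>0$, for $p=2$, $N>6$, $a(0)>0$ and negative principal curvatures. For general $p$, the best result known to us is due to Wang and Xiang \cite{WX}. They assume $N>p^2+p$, $a(0)>0$ and, when $0\in\pa\Om$,
\begin{equation}\label{G2}
x\cdot\nu\le0\quad\text{for all $x\in\pa\Om$ close to $0$.}
\end{equation}

All these multiplicity results pass through a subcritical problem, which in our setting is
\begin{equation}\label{Pe}
\begin{cases}
-\De_pu=\mu|u|^{p^*-2-\ep}u+\dfrac{|u|^{q-2-\ep}u}{|x|^s}+a(x)|u|^{p-2}u&\text{in }\Om,\\
u=0&\text{on }\pa\Om,
\end{cases}
\end{equation}
with $0\le\ep\le\ep_0:=(q-p)/2$. We denote its functional by $I_\ep$. We say that \emph{compactness holds} if every sequence that is bounded in $W_0^{1,p}(\Om)$ and solves \eqref{Pe} with $0<\ep=\ep_n\to0$ has a strongly convergent subsequence. The main theorem of \cite{WX} states that compactness holds under the assumptions above. Our aim is to find the optimal form of that theorem.

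The answer involves the nonlinear analogue of the Poisson kernel. By \cite[Theorem 1.2]{LMTW} (see also \cite{PV}), there is a unique $\beta=\beta(N,p)>0$ for which $\R^N_+=\{x_N>0\}$ carries a positive $p$-harmonic function
\begin{equation}\label{Psi}
\Psi(x)=|x|^{-\beta}\psi(x/|x|),
\end{equation}
with $\psi$ axially symmetric, of class $C^2$ on the closed hemisphere, and zero on the equator. We set
\begin{equation}\label{gamma}
\ga=\ga(N,p)=\frac{N(\beta-m)}{1+\beta}=N-\frac{N^2}{p(1+\beta)} .
\end{equation}
Our main result reads as follows.

\begin{thm}\label{T1}
Let $0\in\pa\Om$, and suppose that $\mu=0$ or $N>p+ps$. Then compactness holds in each of the following cases:
\begin{itemize}
\item[(a)] $\Om$ satisfies \eqref{G1};
\item[(b)] $\Om$ satisfies \eqref{G2}, $a(0)>0$ and $\ga>p$.
\end{itemize}
\end{thm}

From it we deduce a multiplicity result.

\begin{thm}\label{T2}
Whenever compactness holds, and in particular under the assumptions of Theorem \ref{T1}, problem \eqref{P} has a sequence of solutions $u_k$ with $I(u_k)\to\infty$.
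\end{thm}

Case (a) needs neither a sign condition on $a$ nor coercivity, and for $\mu=0$ it covers every $1<p<N$. As for case (b), Lemma \ref{Lbeta} shows that $\ga>p$ when
\[
N>p^2\ \ (p\ge2),\qquad\quad N>p+p\sqrt{p-1}\ \ (p\le2).
\]
Thus all our dimension conditions follow from $N\ge p^2+p$. For $p=2$ we have $\beta=N-1$ and $\ga=N/2$, so that $\ga>p$ means $N\ge5$.

No dimension condition in Theorem \ref{T1} can be relaxed, even to an equality. The same is true of the condition $N>p^2+p$ when $0\in\Om$.

\begin{thm}\label{T3}
Compactness fails in each of the following situations.
\begin{itemize}
\item[(i)] $N\le p+ps$, $\Om$ is arbitrary, $a$ is a suitable smooth function with $a(0)>0$, and $\mu$ is large.
\item[(ii)] $\ga\le p$, $B_1(0)\cap\R^N_+\subset\Om\subset\R^N_+$, $a\equiv\la$, and $\la>0$ and $\mu\ge0$ are small.
\item[(iii)] $N\le p^2+p$, $\Om=B_1(0)$, $\mu\ge0$ is arbitrary, and $a\equiv\la>0$ is small.
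\end{itemize}
\end{thm}

Hence compactness holds for all data in one of the classes below if and only if the corresponding condition is met. Sufficiency in the last row is the result of \cite{WX}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
&$\mu=0$&$\mu>0$\\\hline
$0\in\pa\Om$, \eqref{G1}&$N>p$&$N>p+ps$\\
$0\in\pa\Om$, \eqref{G2}, $a(0)>0$&$\ga>p$&$\ga>p$ and $N>p+ps$\\
$0\in\Om$, $a(0)>0$&$N>p^2+p$&$N>p^2+p$
\end{tabular}
\end{center}
We stress that this optimality concerns compactness. We do not decide whether \eqref{P} has infinitely many solutions outside these ranges. Some geometric condition, however, is needed even for existence, no matter how large $N$ is.

\begin{thm}\label{T4}
Let $p=2$, $\mu=0$, $\Om=B_1(e_N)$ and $a\equiv\la$ with $0<\la<s/(16q)$. Then $u=0$ is the only solution of \eqref{P}.
\end{thm}

Several ideas come from earlier work. The use of a local Pohozaev identity on annuli that carry little energy is from \cite{DS}. In \cite{YY,WX} the weighted term is used to rule out concentration away from $0$. For $p=2$, pointwise bounds by the linear and the singular profile of the half-space, and the curvature term in the Pohozaev identity, appear in \cite{GR}. Our proof adds two tools. The first is an iteration of the Pohozaev inequality over scales, which needs no bubble decomposition. The second is a maximum principle for the sum of the two half-space rates, which replaces the Green function.

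The paper is arranged as follows. Section \ref{S2} gives a scale invariant pointwise bound, and Section \ref{S3} improves it on neck regions. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S5}. Appendix \ref{SA} lists standard facts on the $p$-Laplacian, Appendix \ref{SB} estimates $\beta$, and Appendix \ref{SC} constructs an odd map needed for the minimax values.

We write $\|u\|=\|\na u\|_p$ and $u^\pm=\max\{\pm u,0\}$. Functions with zero boundary values are extended by zero. The space $\mathcal D_0^{1,p}(G)$ is the completion of $C_0^\infty(G)$ under $\|\cdot\|$, and $S$ is the best constant in $S\|u\|_{p^*}^p\le\|u\|^p$. The symbol $\fint$ denotes an average. For a ball $B$, the concentric ball with $t$ times its radius is $tB$. The right-hand side of the equation at hand is denoted by $f(x,u)$, and $F(x,u)=\int_0^uf(x,t)dt$. Positive constants $c,C$ do not depend on $n$, and we pass to subsequences without relabelling.

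\section{Pointwise estimates}\label{S2}

In this section we exclude concentration at scales much smaller than the distance to the origin. For later use we let the coefficients vary.

\begin{prop}\label{P21}
Let $u_n$ be bounded in $W_0^{1,p}(\Om)$ and solve \eqref{Pe} with $(\ep,\mu,a)=(\ep_n,\mu_n,a_n)$, where $0\le\ep_n\to0$, $\mu_n\ge0$ is bounded and $a_n$ is bounded in $C^1(\bar\Om)$. If $\mu_n\to0$ or $N>p+ps$, then
\[
|x|^m|u_n(x)|+|x|^{m+1}|\na u_n(x)|\le C\qquad\text{in }\bar\Om\setminus\{0\}.
\]
\end{prop}

By (A3) it suffices to bound $|x|^m|u_n|$, which is bounded for each fixed $n$ by \eqref{single}. Suppose that $|x_n|^m|u_n(x_n)|\to\infty$. Put $\rho_n=|x_n|$, $v_n=\rho_n^mu_n(\rho_n\,\cdot)$ and $w_n=|v_n|$. Then $\|v_n\|=\|u_n\|$, and in $\Om_n=\rho_n^{-1}\Om$ we have
\begin{equation}\label{scaled}
-\De_pv_n=b_n\Big(\mu_n|v_n|^{p^*-2-\ep_n}v_n+\frac{|v_n|^{q_n-2}v_n}{|x|^s}\Big)+\rho_n^pa_n(\rho_nx)|v_n|^{p-2}v_n,
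\end{equation}
where $q_n=q-\ep_n$ and $b_n=\rho_n^{m\ep_n}\le C$. On $\mathcal A=\{1/2<|x|<2\}$, for every $\kappa>0$,
\begin{equation}\label{sub}
-\De_pw_n\le\big((b_n\mu_n+\kappa)w_n^{p^*-p}+C_\kappa\big)w_n^{p-1}.
\end{equation}
If $b_n\mu_n\to0$, then (A2) with $\kappa$ small bounds $w_n$ on the unit sphere, a contradiction. So we may assume that $b_n\ge c$ and $N>p+ps$. Since $p^*-q=s/m<1$, there is $\vartheta<1$ with
\begin{equation}\label{vartheta}
p^*-1\le\vartheta q_n\quad\text{for large }n .
\end{equation}

Fix $\eta_1>0$ so small that (A2) applies to \eqref{sub}, with $\kappa=1$, on every ball in $\mathcal A$ where $\int w_n^{p^*}\le\eta_1$. Let $\mathcal S\subset\mathcal A$ be the finite set of atoms of mass at least $\eta_1$ of the weak limit of $w_n^{p^*}dx$. By (A2) and (A3), $v_n$ converges locally uniformly in $\mathcal A\setminus\mathcal S$, with convergence of the gradients inside the limit domain. Finite sets have zero $p$-capacity. Hence the limit $v$ is a finite energy solution of the limit equation across $\mathcal S$, and it is locally bounded in $\mathcal A$ by (A2).

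We have $x_n/\rho_n\to y\in\mathcal S$. Let $y_n$ maximize $w_n$ on a closed ball in $\mathcal A$ centered at $y$ that contains no other point of $\mathcal S$. Then $y_n\to y$ and $w_n(y_n)=:\de_n^{-m}\to\infty$. In the rest of this section all balls are centered at $y_n$, and their radii are below a small constant. We call $r$ \emph{good} if
\[
\int_{B_{4r}\setminus B_{r/2}}w_n^{p^*}dx\le\eta_1,\qquad\text{and we put}\qquad M(r)=\sup_{B_{3r}\setminus B_{3r/4}}w_n .
\]
The energy is bounded, so there is $j_0$, independent of $n$, such that each interval $[8^{-j_0}t,t]$ contains a good radius. For good $r$, (A2) gives
\begin{equation}\label{Mavg}
M(r)^{p-1}\le C\fint_{B_{4r}}w_n^{p-1}dx .
\end{equation}

\begin{lem}\label{L22}
If $r$ is good, then $\displaystyle\fint_{B_r}w_n^{q_n}dx\le Cr^{-p}(1+M(r))^p$.
\end{lem}

\begin{proof}
By \eqref{Mavg} and H\"older's inequality, $M(r)\le Cr^{-m}$. Hence $|f|\le Cr^{-p}M(r)^{p-1}$ on $B_{3r}\setminus B_{3r/4}$, and (A3) yields
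\[
|\na v_n|^p+|F|\le Cr^{-p}M(r)^p\quad\text{on }B_{2r}\setminus B_r .
\]
If $B_{2r}\subset\Om_n$, let $z=y_n$. Otherwise pick $\bar y\in\pa\Om_n\cap B_{2r}$ and let $z=\bar y+8r\nu(\bar y)$. The normals of $\pa\Om_n$ are uniformly Lipschitz, so
\[
(x-z)\cdot\nu(x)\le4r-8r\,\nu(\bar y)\cdot\nu(x)\le0\quad\text{on }\pa\Om_n\cap B_{2r}.
\]
Apply \eqref{locP} with a cut-off $\phi$ that is supported in $B_{2r}$, equals $1$ on $B_r$, and satisfies $|\na\phi|\le C/r$. The right-hand side is at most $Cr^{N-p}M(r)^p$, and the boundary term on the left is nonnegative. In the remaining integrand the first power of \eqref{scaled} contributes a nonnegative term. The other two terms contribute at least
\[
b_n\Big(\frac N{q_n}-m-Cr\Big)\frac{w_n^{q_n}}{|x|^s}-Cw_n^p\ge cw_n^{q_n}-C,
\]
because $N/q_n-m\ge s/q$. The lemma follows.
\end{proof}

\begin{lem}\label{L23}
There is a constant $C_0$ such that, if $r$ and $r'\le r/4$ are good, then
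\[
M(r')^{p-1}\le C_0M(r)^{p-1}+C_0(r/r')^N\,r^{p(1-\vartheta)}(1+M(r))^{p\vartheta}.
\]
\end{lem}

\begin{proof}
By \eqref{vartheta}, $|f|\le C(1+w_n^{\vartheta q_n})$. Apply (A4) to $g=(w_n-M(r))^+\in W_0^{1,p}(B_r)$. H\"older's inequality and Lemma \ref{L22} give
\[
\fint_{B_r}g^{p-1}dx\le Cr^p\fint_{B_r}|f|\,dx\le Cr^{p(1-\vartheta)}(1+M(r))^{p\vartheta}.
\]
Now insert $w_n\le M(r)+g$ into \eqref{Mavg} at the radius $r'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P21}]
Choose $\tau\in(0,m)$ with $\tau\vartheta<1-\vartheta$, and then $\theta\in(0,1/4]$ with $C_0\theta^{\tau(p-1)}\le1/2$. Suppose that $r$ is good and $M(r)\le r^{-\tau}$. For a good $r'\in[8^{-j_0}\theta r,\theta r]$, Lemma \ref{L23} gives
\[
M(r')^{p-1}\le\tfrac12(r')^{-\tau(p-1)}+Cr^{p(1-\vartheta-\tau\vartheta)}\le(r')^{-\tau(p-1)},
\]
provided that $r\le r_0$ for a small $r_0$ independent of $n$. Since $v$ is bounded near $y$, we may fix $r_0$ so small that, for all large $n$, it is good and $M(r_0)\le r_0^{-\tau}$. By induction we obtain radii $r_j\to0$ with
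\[
8^{-j_0}\theta\le r_{j+1}/r_j\le\theta,\qquad M(r_j)\le r_j^{-\tau}.
\]
On the other hand, (A3) shows that $w_n\ge\de_n^{-m}/2$ in $B_{c\de_n}$. Taking the largest $r_j$ below $c\de_n$, we get $\de_n^{-m}\le C\de_n^{-\tau}$. This is impossible because $\tau<m$.
\end{proof}

\section{Estimates on neck regions}\label{S3}

We next study annuli centered at $0$ on which the equation is a small perturbation of the $p$-Laplace equation in a half-space. By Lemma \ref{Lbeta}, $\beta>m$. For $0<\tau<\min\{1/p,\beta-m\}$ we put
\[
k_1=1+m-\tau,\qquad k_2=\beta-m-\tau .
\]
We consider nonnegative functions $w$, continuous and of class $W^{1,p}$ on $\{\de\le|x|\le R\}$, which satisfy there
\begin{equation}\label{neck}
-\De_pw\le\eta|x|^{-p}w^{p-1},\qquad w=0\ \text{ where }x_N\le-\eta|x| .
\end{equation}

\begin{prop}\label{P31}
There are $\eta,C>0$, depending only on $N,p,\tau$, such that \eqref{neck} and $|x|^mw\le\Lambda$ imply
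\[
|x|^mw(x)\le C\Lambda\Big[\Big(\frac{|x|}R\Big)^{k_1}+\Big(\frac\de{|x|}\Big)^{k_2}\Big]\qquad\text{for }\de\le|x|\le R .
\]
\end{prop}

For $p\ne2$ a sum of supersolutions need not be a supersolution. The following lemma serves as a substitute.

\begin{lem}\label{L32}
There are $L\ge4$ and $\eta>0$, depending only on $N,p,\tau$, with the following property. Let $w$ satisfy \eqref{neck}, and let $g=A_1|x|^{1-\tau}+A_2|x|^{\tau-\beta}$ with $A_1,A_2>0$. If $w\le g$ wherever $|x|\le L\de$ or $|x|\ge R/L$, then $w\le g$ on the whole annulus.
\end{lem}

\begin{proof}
Otherwise $w/g$ attains a positive maximum at a point $x_0$ with $L\de<|x_0|<R/L$. Rescaling $x$, $w$ and $g$, we may assume that
\[
|x_0|=1,\qquad A_1+A_2=1,\qquad w(x_0)=1,\qquad w\le g\ \text{ for }1/L\le|x|\le L .
\]
On this annulus $-\De_pw\le C_L\eta$. On the spheres of radii $1/L$, $1$ and $L$, the function $w$ is at most $L^{\beta-\tau}$, $1$ and $L^{1-\tau}$ respectively. If $\eta\le1/(2L^2)$, then $w=0$ where $x_N\le-1/(2L)$.

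On $H=\{x_N\ge-1/(2L),\ |x|\le L\}$ consider
\[
h_1(x)=\Psi(Lx+e_N),\qquad h_2(x)=1-\Big|\frac xL+(1+L^{-2})e_N\Big|^{-\frac{N-p}{p-1}} .
\]
Both are positive and $p$-harmonic, and their gradients do not vanish. With constants independent of $L$, we have in $H$
\begin{align*}
h_1&\ge c\ \text{ for }|x|=1/L,& h_1&\le CL^{-\beta}\ \text{ for }|x|\ge1/2,\\
h_2&\ge c\ \text{ for }|x|=L,& h_2&\le CL^{-1}\ \text{ for }|x|\le2 .
\end{align*}
Fix $t\in(0,1)$ with $(1-t)\max\{1,\beta\}<\tau$. Then
\[
-\De_p(h_i^t)=(p-1)(1-t)t^{p-1}h_i^{(t-1)(p-1)-1}|\na h_i|^p\ge c_L>0\quad\text{in }H .
\]
If $\eta$ is small in terms of $L$, the weak comparison principle gives, within $H$,
\[
w\le1+CL^{\beta-\tau}h_1^t\ \text{ for }1/L\le|x|\le1,\qquad w\le1+CL^{1-\tau}h_2^t\ \text{ for }1\le|x|\le L .
\]
Therefore $w\le1+\kappa$ on $\{1/2<|x|<2\}$, where $\kappa=C(L^{\beta(1-t)-\tau}+L^{1-t-\tau})$.

On this last annulus the function $W=1+\kappa-w$ is nonnegative and satisfies $-\De_pW\ge-C\eta$. Moreover $W\ge1$ where $x_N\le-1/8$. The annulus is connected, so the weak Harnack inequality \cite{Tr} gives $c_0=c_0(N,p)>0$ with
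\[
c_0\le W(x_0)+C\eta^{\frac1{p-1}}=\kappa+C\eta^{\frac1{p-1}} .
\]
This is false if we first take $L$ large and then $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P31}]
Apply Lemma \ref{L32} with $A_1=\Lambda(L/R)^{k_1}$ and $A_2=\Lambda(L\de)^{k_2}$.
\end{proof}

\section{Proof of main results}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u_n$ be a bounded sequence of solutions of \eqref{Pe} with $\ep_n\to0$. In this proof balls are centered at $0$. Choose coordinates in which $\Om$ is given near $0$ by
\[
x_N>\varphi(x'),\qquad\varphi(x')=\frac12\sum_{i<N}\kappa_ix_i^2+o(|x'|^2),
\]
where the $\kappa_i$ are the principal curvatures. On $\pa\Om$ we then have
\begin{equation}\label{xnu}
x\cdot\nu=\frac{x'\cdot\na\varphi-\varphi}{\sqrt{1+|\na\varphi|^2}}=\frac12\sum_{i<N}\kappa_ix_i^2+o(|x'|^2).
\end{equation}
The number $\ga_\tau=pk_1k_2/(k_1+k_2)$ tends to $\ga$ as $\tau\to0$, and $\ga>1$ by Lemma \ref{Lbeta}. Fix $\tau$ so that $\ga_\tau>1$ in case (a) and $\ga_\tau>p$ in case (b). In both cases $pk_2>\ga_\tau>1$.

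By Proposition \ref{P21} and (A3), $u_n$ converges weakly, and in $C^1_{\rm loc}(\bar\Om\setminus\{0\})$, to a solution $u_0$ of \eqref{P}. Let $\eta$ be given by Proposition \ref{P31}. For $|x|\le1$ and $|x|^m|t|\le1$ we have
\[
|x|^p|f(x,t)|\le C\big((|x|^m|t|)^{\ep_0}+|x|^p\big)|t|^{p-1}.
\]
So we can fix $\eta',R>0$ such that $|u_n|$ satisfies \eqref{neck} on every annulus in $\bar B_R$ where $|x|^m|u_n|\le\eta'$. By \eqref{single} we may also assume that $|x|^m|u_0|\le\eta'/2$ in $\bar B_R$. Define
\[
\de_n=\sup\{|x|:\ 0<|x|\le R,\ |x|^m|u_n(x)|\ge\eta'\},\qquad\sup\emptyset=0 .
\]
Then $\de_n\to0$.

Suppose that $\de_n=0$ along a subsequence. Letting $\de\to0$ in Proposition \ref{P31}, we see that $u_n$ is uniformly bounded. By dominated convergence,
\[
\|u_n\|^p=\int_\Om u_nf(x,u_n)\,dx\to\|u_0\|^p,
\]
so $u_n\to u_0$ strongly. It remains to derive a contradiction when $\de_n>0$ for all $n$.

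\emph{The profile.} By Proposition \ref{P21} and (A3), the functions $U_n=\de_n^mu_n(\de_n\,\cdot)$ converge to some $U\in\mathcal D_0^{1,p}(\R^N_+)$, locally in $C^1$ up to the boundary and away from $0$. By the definition of $\de_n$, $U\ne0$. As in \eqref{scaled},
\begin{equation}\label{limit}
-\De_pU=b\Big(\mu|U|^{p^*-2}U+\frac{|U|^{q-2}U}{|x|^s}\Big)\quad\text{in }\R^N_+,\qquad b=\lim\de_n^{m\ep_n}.
\end{equation}
Testing with $U$ shows that $b>0$.

\emph{The Pohozaev inequality.} Let $r_n=\de_n^{k_2/(k_1+k_2)}$. Then $r_n\to0$, $\de_n/r_n\to0$ and $r_n^{k_1}=(\de_n/r_n)^{k_2}$. Propositions \ref{P21} and \ref{P31}, together with (A3), give
\begin{equation}\label{decay}
|x|^m|u_n|+|x|^{m+1}|\na u_n|\le C\min\{1,(\de_n/|x|)^{k_2}\}\quad\text{in }B_{2r_n}\cap\bar\Om .
\end{equation}
Also $|F|\le C|x|^{-p}|u_n|^p$. Apply \eqref{locP} with $z=0$ and a cut-off $\phi_n$ that is supported in $B_{2r_n}$, equals $1$ on $B_{r_n}$, and satisfies $|\na\phi_n|\le C/r_n$. The two superlinear powers contribute nonnegative terms on the left, because $\ep_n\ge0$. Hence
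\begin{equation}\label{key}
\int_\Om\phi_n\Big(a+\frac{x\cdot\na a}p\Big)|u_n|^pdx-\frac{p-1}p\int_{\pa\Om}\phi_n|\na u_n|^p\,x\cdot\nu\,d\sigma\le C\Big(\frac{\de_n}{r_n}\Big)^{pk_2}=C\de_n^{\ga_\tau}.
\end{equation}

\emph{Case} (b). The left-hand side of \eqref{key} is at least
\[
\frac{a(0)}2\int_{B_{2\de_n}}|u_n|^pdx\ge c\de_n^p .
\]
This contradicts $\ga_\tau>p$.

\emph{Case} (a). By \eqref{decay} and $pk_2>1$,
\[
\int_{B_{2r_n}}|u_n|^pdx\le Cr_n^{p-1}\int_0^\infty\min\{1,(\de_n/t)^{pk_2}\}dt=o(\de_n).
\]
Divide \eqref{key} by $\de_n$ and rescale the boundary integral. By \eqref{xnu} and \eqref{decay}, its integrand is dominated by $C|x'|^{2-N}\min\{1,|x'|^{-pk_2}\}$, which is integrable on $\R^{N-1}$. Since $\ga_\tau>1$, we obtain
\[
\int_{\pa\R^N_+}|\na U|^p\sum_{i<N}|\kappa_i|x_i^2\,dx'\le0 .
\]
By \eqref{G1} the weight is positive almost everywhere. So $\na U=0$ on $\pa\R^N_+\setminus\{0\}$.

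We rule this out without appealing to unique continuation. By \eqref{single}, Proposition \ref{P31} and (A3), we have $|U|+|x||\na U|\le C|x|^{1-\tau}$ near $0$. Let $\zeta$ be a standard cut-off, equal to $1$ for $2\rho\le|x|\le1/\rho$ and supported in $\rho\le|x|\le2/\rho$. Identity \eqref{Poh} for \eqref{limit}, with $X=\zeta e_N$, has no boundary term and gives
\[
\frac{bs}q\int_{\R^N_+}\zeta\,\frac{x_N|U|^q}{|x|^{s+2}}dx\le C\int_{\R^N_+}|\na\zeta|\big(|\na U|^p+F\big)dx\le C\rho^{N-1-p\tau}+C\rho .
\]
Since $p\tau<1$, letting $\rho\to0$ yields $U=0$. This contradiction ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $\ep>0$ we have
\[
I_\ep(u)-\frac1pI_\ep'(u)u\ge c\int_\Om\big(\mu|u|^{p^*-\ep}+|x|^{-s}|u|^{q-\ep}\big)dx .
\]
Along a Palais--Smale sequence the last integral, and hence $\int|u|^p$, is $O(1+\|u\|)$. So the sequence is bounded. As the problem is subcritical, $I_\ep$ satisfies the Palais--Smale condition.

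Let $X_k$ be a $k$-dimensional subspace of $W_0^{1,p}(\Om)$. Choose $R_k$ such that $I_\ep(u)\le0$ whenever $u\in X_k$, $\|u\|\ge R_k$ and $0\le\ep\le\ep_0$. Let $\Gamma_k$ consist of the odd continuous maps $h:X_k\to W_0^{1,p}(\Om)$ with $h(u)=u$ for $\|u\|\ge R_k$. Put
\[
c_{k,\ep}=\inf_{h\in\Gamma_k}\sup_{u\in X_k}I_\ep(h(u)).
\]
Then $c_{k,\ep}\le C_k$ uniformly in $\ep$. If $\ep>0$ and $c_{k,\ep}>0$, the odd deformation lemma shows that $c_{k,\ep}$ is a critical value, as in \cite{AR}.

Fix $\rho$ with $\rho^p>p$. By the inequalities of H\"older and Hardy,
\[
\int_\Om|x|^{-s}|u|^qdx\le C\|u\|^s\|u\|_{p^*}^{q-s}.
\]
So there is $\eta>0$ such that, for all $\ep\in[0,\ep_0]$,
\[
I_\ep(u)\ge\rho^p/p-1\qquad\text{if }\|u\|=\rho\text{ and }\|u\|_{p^*}\le\eta\rho .
\]
Take $d$ and $\Theta$ from Lemma \ref{Lodd}, and let $k>d$ and $h\in\Gamma_k$. The set $\{u\in X_k:\|h(u)\|<\rho\}$ is a bounded symmetric open neighborhood of $0$. By the Borsuk--Ulam theorem, $\Theta(h(u)/\rho)=0$ at some point of its boundary. Hence
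\[
\rho^p/p-1\le c_{k,\ep}\le C_k .
\]
For this $k$, the critical points at the levels $c_{k,\ep}$ are bounded uniformly in $\ep$, by the first display of the proof. By compactness, a sequence of them converges to a solution $u$ of \eqref{P} with $I(u)\ge\rho^p/p-1$. Since $\rho$ can be arbitrarily large, the theorem follows.
\end{proof}

\section{Optimality of the assumptions}\label{S5}

Our noncompact sequences consist of least energy nodal solutions. In each example the functional $E$ is a coercive positively $p$-homogeneous term, minus powers of order $p^*-\ep$ and $q-\ep$ with nonnegative coefficients. Put
\[
J(u)=\sup_{t\ge0}E(tu),\qquad\mathcal N=\{u\ne0:E'(u)u=0\}.
\]
A ray on which $J$ is finite meets $\mathcal N$ only at the unique maximum point of $E$ on that ray. On $\mathcal N$ we have $\|u\|\ge c$ and $E(u)\ge c\|u\|^p$, uniformly in $\ep$.

By a \emph{nodal minimizer} we mean a sign-changing critical point $u$ such that
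\begin{equation}\label{nodal}
E(u)=E(u^+)+E(-u^-)\le J(v)+J(-w)\quad\text{for all nonzero }v,w\ge0\text{ with }vw=0 .
\end{equation}
For $\ep>0$ one exists, by a standard argument (cf.\ \cite{BWW}) that we recall. The direct method gives a minimizing pair with $v,-w\in\mathcal N$. Let $u=v-w$, and suppose that $E'(u)\phi<0$ for some $\phi$. Take a cut-off $\zeta$ on a small square centered at $(1,1)$, with $\zeta(1,1)=1$. For small $\kappa>0$, all the functions $t_1v-t_2w+\kappa\zeta(t_1,t_2)\phi$ with $(t_1,t_2)$ in the square have energy below $E(u)$. By the Poincar\'e--Miranda theorem one of them has both signed parts on $\mathcal N$, which is a contradiction.

Nodal minimizers stay bounded as $\ep\to0$, and any strong limit of them is a nodal minimizer for $\ep=0$. All this also holds within the class of radial functions.

\subsection*{Concentration away from the origin}
We construct a bubble sitting on a solution of the opposite sign. For $p=2$, blow-up of this type on manifolds was obtained in \cite{RV}. We confine the bubble by a penalization in the spirit of \cite{dPF}.

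\begin{proof}[Proof of Theorem \ref{T3}\,(i)]
The assumption says that $q\le p^*-1$.

\emph{Step 1. Choice of $a$.} Fix a ball $B$ with $\overline{4B}\subset\Om\setminus\{0\}$. Take smooth $\chi_0,\chi\ge0$ such that $\chi_0(0)=1$, $\chi_0=0$ on $4B$, $\chi=1$ on $\frac14B$ and $\operatorname{supp}\chi\subset\frac12B$. For $\la,K>0$ let
\[
a=\la\chi_0-K\chi,\qquad S_a=\inf_{\|u\|_{p^*}=1}\Big(\|u\|^p-\int_\Om a|u|^pdx\Big).
\]
Suppose that $V>0$ solves $-\De_pV=V^{p^*-1}+aV^{p-1}$ and that $\int V^{p^*}\le\eta_2$, where $\eta_2=\eta_2(N,p,B)$ is small. By (A2), $V\le1$ on $2B$. Harnack's inequality on $2B\setminus\frac12B$, where $a=0$, gives $V\le C\min_{\pa B}V$ on $\frac32B\setminus B$. Test the equation with $\zeta^pV$, where $\zeta$ is a cut-off between $B$ and $\frac32B$, and absorb the critical term by Sobolev's inequality. This gives $K\int\chi V^p\le C\min_{\pa B}V^p$. So there is $y\in\frac14B$ with
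\begin{equation}\label{well}
V(y)^p\le C_BK^{-1}\min_{\pa B}V^p,\qquad C_B=C_B(N,p,B).
\end{equation}
We fix $K$ large in terms of $N,p,B$, as required in Step 4. As $\la$ increases to the first eigenvalue of $-\De_pu+K\chi|u|^{p-2}u$ with weight $\chi_0$, the number $S_a$ stays positive and tends to $0$. We fix $\la$ below this eigenvalue so that $S_a<S$ and $S_a^{N/p}<\min\{\eta_2,2^{-N/p}\eta_0\}$, with $\eta_0$ from (A2).

Multiplying $u$ by $\mu^{1/(p^*-p-\ep)}$ turns \eqref{Pe} into
\begin{equation}\label{theta}
-\De_pu=g(x,u)+a|u|^{p-2}u,\qquad g(x,u)=|u|^{p^*-2-\ep}u+\theta|x|^{-s}|u|^{q-2-\ep}u .
\end{equation}
Here $\theta=\mu^{-(q-p-\ep)/(p^*-p-\ep)}$ tends to $0$ as $\mu\to\infty$, uniformly in $\ep$. Where $x\notin B$ and $u<0$, replace the right-hand side of \eqref{theta} by $-K|u|^{p-2}u$. Let $E$ be the resulting functional. We claim that if $\theta$ and $\ep\ge0$ are small and $u$ is a nodal minimizer of $E$, then
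\begin{equation}\label{claim}
\{u<0\}\subset B\qquad\text{and}\qquad\ep>0 .
\end{equation}
The claim proves (i). Indeed, for fixed large $\mu$ the nodal minimizers with small $\ep>0$ then solve \eqref{theta}, and they cannot converge strongly as $\ep\to0$.

To prove the claim, let $u_n=v_n-w_n$, with $v_n=u_n^+$ and $w_n=u_n^-$, be nodal minimizers for $\theta_n\to0$ and $0\le\ep_n\to0$. It is enough to verify \eqref{claim} along a subsequence.

\emph{Step 2. The limit.} Put $P_n=\int_\Om v_n^{p^*-\ep_n}$ and $P_n'=\int_Bw_n^{p^*-\ep_n}$. In \eqref{nodal}, take an almost minimizer for $S_a$ that vanishes on a small ball in $B$, and an almost minimizer for $S$ supported in that ball. This shows that $u_n$ is bounded and that
\[
P_n+P_n'=NE(u_n)+o(1)\le S_a^{N/p}+S^{N/p}+o(1).
\]
Since $v_n,-w_n\in\mathcal N$, we have $P_n,P_n'\ge c$ and
\begin{align}
S_a\|v_n\|_{p^*}^p&\le\|v_n\|^p-\int_\Om av_n^p\,dx=P_n+o(1)\le\|v_n\|_{p^*}^{p^*}+o(1),\label{vn}\\
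S\|w_n\|_{p^*}^p&\le\|w_n\|^p\le P_n'+o(1)\le\int_Bw_n^{p^*}dx+o(1).\notag
\end{align}
These inequalities give $P_n\ge S_a^{N/p}-o(1)$ and $P_n'\ge S^{N/p}-o(1)$. Hence all of them are asymptotic equalities. In particular $\int v_n^{p^*}\to S_a^{N/p}$, and $w_n$ is an optimizing sequence for $S$ whose mass lies in $B$ up to $o(1)$. By the concentration-compactness principle \cite{Li}, $w_n^{p^*}dx$ converges to a point mass at some $\xi\in\bar B$.

By (A2), $v_n$ is locally bounded in $\Om\setminus\{0\}$, and $w_n\to0$ locally uniformly in $\Om\setminus\{0,\xi\}$. Thus $u_n\to V\ge0$ in $C^1_{\rm loc}(\Om\setminus\{0,\xi\})$, and $V$ solves $-\De_pV=V^{p^*-1}+aV^{p-1}$ in $\Om$. If $V=0$, then $\int av_n^p\to0$ and \eqref{vn} gives $P_n\ge S^{N/p}-o(1)$, which is false. So $V>0$ by the strong maximum principle \cite{Va}, and \eqref{well} applies.

Let $Z_n=\{u_n<0\}$. For each small $r$ and large $n$, we have $u_n>0$ on $\pa B_r(\xi)$ and on $\bar B\setminus B_r(\xi)$. Testing with $w_n1_{\Om\setminus B_r(\xi)}$ shows that $Z_n\subset B_r(\xi)$. Thus $Z_n$ shrinks to $\xi$.

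\emph{Step 3. Filling the hole in $v_n$.} Put $\bar h=V(\xi)/2$, and fix a small $r$ with $V>\bar h$ on $\bar B_r(\xi)$. Let $T_n(t)=\{u_n<t\}\cap B_r(\xi)$. The sets $T_n(\bar h)$ also shrink to $\xi$. For $0\le t<t'\le\bar h$, Sobolev's inequality for $(t'-v_n)1_{T_n(t')}$ gives
\begin{equation}\label{levels}
S(t'-t)^p|T_n(t)|^{p/p^*}\le\int_{T_n(t')}|\na v_n|^pdx .
\end{equation}
We can choose $h_n\in[\bar h/2,\bar h]$ so that, with $T_n=T_n(h_n)$,
\[
|T_n|=o(D_n),\qquad\text{where }D_n=\int_{T_n}|\na v_n|^pdx>0 .
\]
Otherwise, along a subsequence, the right-hand side of \eqref{levels} would be at most $C|T_n(t')|$ for all $t'\in[\bar h/2,\bar h]$. Since $|T_n(\bar h)|\to0$, De Giorgi's iteration would then give $|T_n(\bar h/2)|=0$, whereas $Z_n$ is open and nonempty.

Let $\psi_n=(h_n-v_n)1_{T_n}$ and $\hat v_n=v_n+\psi_n$. Then $\|\psi_n\|^p=D_n$ and $\|\hat v_n\|^p=\|v_n\|^p-D_n$. Since $\hat v_n\ge v_n$ and $v_n$ is optimizing for $S_a$, we have $D_n\to0$. Moreover, for bounded $t$,
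\begin{equation}\label{fill}
E(t\hat v_n)\le E(tv_n)-\frac{t^p}pD_n+C|T_n|\le E(v_n)-\Big(\frac{t^p}p-o(1)\Big)D_n .
\end{equation}

Let $Q_n=\int_Bg(x,w_n)dx$. Testing the equation with $\psi_n$ gives
\[
h_nQ_n\le D_n+C|T_n|+C\int_\Om w_n^{p-1}dx .
\]
As $-\De_pw_n\le g(x,w_n)1_B$, (A4) bounds the last integral by $C|Z_n|^{p/N}Q_n=o(Q_n)$. So $Q_n\le CD_n$. Since $p<q-\ep_n\le p^*-1-\ep_n$ and $|Z_n|=o(D_n)$, we conclude that
\begin{equation}\label{small}
\int_Bw_n^{q-\ep_n}dx\le|Z_n|+Q_n\le CD_n,\qquad\int_Bw_n^pdx=o(D_n).
\end{equation}

\emph{Step 4. The point $\xi$ lies in $B$.} Suppose that $\xi\in\pa B$. Let $w_n^*$ be the Schwarz symmetrization of $w_n$ about the point $y$ of \eqref{well}. It vanishes outside $B_{r_n}(y)\subset B$, where $|B_{r_n}|=|Z_n|$. The maximum defining $J(-w_n^*)$ is attained at a bounded $t$. So the P\'olya--Szeg\H{o} inequality and \eqref{small} give
\[
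J(-w_n^*)\le E(-w_n)+C\theta_n\int_Bw_n^{q-\ep_n}dx+C\int_Bw_n^pdx=E(-w_n)+o(D_n).
\]
Let $0\le\zeta_n\le1$ vanish on $B_{r_n}(y)$, equal $1$ outside $B_{2r_n}(y)$, and satisfy $|\na\zeta_n|\le2/r_n$. Near $y$ we have $\hat v_n=v_n\to V$ in $C^1$. Hence, for $t$ near $1$,
\[
E(t\zeta_n\hat v_n)\le E(t\hat v_n)+\big(C(N,p)V(y)^p+o(1)\big)r_n^{N-p}.
\]
By \eqref{levels} with $t=0$, we have $r_n^{N-p}\le C(N,p)V(\xi)^{-p}D_n$. Since $\|\zeta_n\hat v_n-v_n\|\to0$, the maximum defining $J(\zeta_n\hat v_n)$ is attained at $t=1+o(1)$. Using \eqref{fill} and \eqref{well}, we arrive at
\[
J(\zeta_n\hat v_n)+J(-w_n^*)\le E(u_n)-\Big(\frac1p-\frac{C(N,p)C_B}K-o(1)\Big)D_n .
\]
For $K>pC(N,p)C_B$ this contradicts \eqref{nodal}. Hence $\xi\in B$, and $Z_n\subset B$ for large $n$.

\emph{Step 5. We have $\ep_n>0$.} Suppose that $\ep_n=0$. Cut off $\hat v_n$ near a point of $B$ and insert a concentrated Sobolev test function there. Then \eqref{nodal} and \eqref{fill} give
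\[
E(v_n)+E(-w_n)\le J(\hat v_n)+\frac1NS^{N/p}\le E(v_n)+\frac1NS^{N/p}-\Big(\frac1p-o(1)\Big)D_n .
\]
But Sobolev's inequality and \eqref{small} give $E(-w_n)=J(-w_n)\ge\frac1NS^{N/p}-C\theta_nD_n$. This contradiction proves \eqref{claim}.
\end{proof}

\subsection*{Concentration at the origin}

\begin{proof}[Proof of Theorem \ref{T3}\,(ii)]
Suppose that compactness holds along a sequence $(\la,\mu)\to(0,0)$ with $\la>0$. We omit the index. For each member of the sequence, $E=I$ has a nodal minimizer $u=v-w$, where $v=u^+$ and $w=u^-$.

Let $J^\circ$ be the analogue of $J$ on $\mathcal D_0^{1,p}(\R^N_+)$ with $a=0$. It is invariant under dilations, and $J\le J^\circ$ on $W_0^{1,p}(\Om)$. Approximating by compactly supported functions and shrinking the second function towards $0$, we obtain from \eqref{nodal}
\begin{equation}\label{free}
E(v)+E(w)\le J(\hat v)+J^\circ(\hat w)
\end{equation}
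for all nonzero nonnegative $\hat v\in W_0^{1,p}(\Om)$ and $\hat w\in\mathcal D_0^{1,p}(\R^N_+)$. Their supports need not be disjoint.

\emph{Step 1. Two scales.} Let $S_+$ be the infimum of $\|\phi\|^p$ over $\phi\in\mathcal D_0^{1,p}(\R^N_+)$ with $\int|x|^{-s}|\phi|^q=1$, and put $\ell=S_+^{q/(q-p)}$. By \eqref{free}, $E(u)\le2(\frac1p-\frac1q)\ell$. Since $v\in\mathcal N$,
\[
\|v\|^p=\int_\Om|x|^{-s}v^qdx+o(1)\ge\ell-o(1),\qquad E(v)=\Big(\frac1p-\frac1q\Big)\|v\|^p+o(1).
\]
The same holds for $w$. Hence $\|v\|^p\to\ell$ and $\|w\|^p\to\ell$.

By Hardy's inequality, $\int|x|^{-s}v^q\le C(\sup|x|^mv)^{q-p}$. So $|x|^mv\ge c$ at some point, whose modulus we call $\rho$. By Proposition \ref{P21} and (A3), $\rho^mu(\rho\,\cdot)$ converges locally in $C^1$, away from $0$, to a finite energy solution $U$ of $-\De_pU=|x|^{-s}|U|^{q-2}U$. Its domain is contained in $\R^N_+$, it has zero boundary values, and $U^+\ne0$.

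Testing with $U^+$ gives $\|U^+\|^p=\int|x|^{-s}(U^+)^q\ge\ell$. Therefore $\rho^mv(\rho\,\cdot)\to U^+$ strongly, and $U^+$ is an extremal for $S_+$. By the strong maximum principle and Hopf's lemma \cite{Va}, $U>0$ in all of $\R^N_+$ and $U\ge cx_N$ on the unit hemisphere. In particular $\rho\to0$.

The same argument applies to $w$ with a scale $\de$. Since $vw=0$, the two scales are not comparable. Replacing $u$ by $-u$ if necessary, we have $\de/\rho\to0$. For a small $c_1>0$, the $C^1$ convergence gives
\[
v\ge\omega_1:=c_1\rho^{-N/p}x_N\ \text{ for }|x|=\rho,\qquad w\ge\omega_2:=c_1\de^{\beta-m}\Psi\ \text{ for }|x|=\de .
\]

\emph{Step 2. The size of $\int w^p$.} By the strong convergence and the gradient bound of Proposition \ref{P21}, $|x|^mw$ is eventually as small as we wish for $|x|\ge R_0\de$, if $R_0$ is large. So $w$ satisfies \eqref{neck} there. Proposition \ref{P31}, with $R\to\infty$, gives
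\[
|x|^mw\le C\min\{1,(\de/|x|)^{k_2}\}.
\]
Since $p(1+\beta)>N$, we have $p(\beta-m)>\ga$, and we may choose $\tau$ with $pk_2>\ga$. As $\ga\le p$ and $\Om$ is bounded,
\begin{equation}\label{wp}
\int_\Om w^pdx\le C\int_0^\infty t^{\ga-1}\min\{1,(\de/t)^{pk_2}\}dt\le C\de^\ga .
\end{equation}

\emph{Step 3. The interaction.} Let $G_1=\{v<\omega_1,\ |x|<\rho\}$ and $G_2=\{w<\omega_2,\ |x|>\de\}$, as subsets of $\R^N_+$. Let $\hat v$ equal $\omega_1$ on $G_1$ and $v$ elsewhere. Let $\hat w$ equal $\omega_2$ on $G_2$ and $w$ elsewhere; it has finite energy because $\beta>m$. Since $\omega_1$ is $p$-harmonic,
\begin{align*}
D_1:=\|v\|^p-\|\hat v\|^p&=\int_{G_1}\big(|\na v|^p-|\na\omega_1|^p-p|\na\omega_1|^{p-2}\na\omega_1\cdot\na(v-\omega_1)\big)dx\\
&\ge(p-1)\int_{G_1\cap\{v=0\}}|\na\omega_1|^pdx .
\end{align*}
Here we used that the integrand is nonnegative, by convexity. The analogous bound holds for $D_2:=\|w\|^p-\|\hat w\|^p$.

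Define $r$ by $(r/\rho)^{1+\beta}=(\de/\rho)^{\beta-m}$. Then $\de/r\to0$ and $r/\rho\to0$. Since $|\na\Psi|\ge\beta\Psi/|x|$, both $|\na\omega_1|$ and $|\na\omega_2|$ are at least $c\rho^{-N/p}$ on $B_{r/2}(re_N)$. At every point of this ball $v$ or $w$ vanishes. Hence
\begin{equation}\label{inter}
D_1+D_2\ge c(r/\rho)^N=c(\de/\rho)^\ga .
\end{equation}
We have $\hat v\ge v$, $\hat w\ge w$ and $D_1,D_2\ge0$. So the maxima defining $J(\hat v)$ and $J^\circ(\hat w)$ are attained at values of $t$ in $[c,C]$, and
\[
J(\hat v)\le E(v)-cD_1,\qquad J^\circ(\hat w)\le E(w)-cD_2+C\la\int_\Om w^pdx .
\]
Together with \eqref{free}, \eqref{wp} and \eqref{inter}, this gives $(\de/\rho)^\ga\le C\la\de^\ga$. That is impossible, since $\la\rho^\ga\to0$.
\end{proof}

Part (iii) is a version of the low dimensional obstruction to radial nodal solutions found by Atkinson, Brezis and Peletier \cite{ABP}.

\begin{proof}[Proof of Theorem \ref{T3}\,(iii)]
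Let $\la$ be at most half the first eigenvalue of $-\De_p$. Constants in this proof do not depend on $\la$. If compactness holds, radial nodal minimizers yield a radial sign-changing solution $u$ of \eqref{P} with $\|u\|\le C$. In particular $|u(r)|\le Cr^{-m}$.

The restriction of $u$ to each nodal interval lies on $\mathcal N$, so there are finitely many such intervals. By Hopf's lemma, $u'\ne0$ at their positive endpoints. We may therefore assume that $u>0$ on $(0,r_1)$, $u<0$ on $(r_1,r_2)$ and $u(r_2)=0$. Testing the equation on the second interval and using Hardy's inequality gives $A:=\max_{[r_1,r_2]}|u|\ge c_2>0$. Put
\[
Q=r_1^{N-1}|u'(r_1)|^{p-1}=\int_0^{r_1}f\,r^{N-1}dr .
\]
On $(r_1,r_2)$ we have $-r^{N-1}|u'|^{p-2}u'\le Q$. Integration yields $A\le\frac{p-1}{N-p}r_1|u'(r_1)|$. The Pohozaev identity on $B_{r_1}(0)$ now gives
\[
mc_2Q\le\frac{p-1}pr_1^N|u'(r_1)|^p=\la\int_0^{r_1}u^pr^{N-1}dr .
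\]
On $(0,r_1)$, the bound $u\le Cr^{-m}$ implies $f\ge\la u^{p-1}+cu^{p^*-1}$. The condition $N\le p^2+p$ means that $p\le p^*-1$. Treating the cases $u\le mc_2/2$ and $u>mc_2/2$ separately, we get $\la u^p\le\frac12mc_2f$ on $(0,r_1)$ for small $\la$. So $Q\le Q/2$, a contradiction.
\end{proof}

\subsection*{A convex boundary}

\begin{proof}[Proof of Theorem \ref{T4}]
Consider the conformal vector field $X=2(x_N-1)x-|x|^2e_N$. On $\pa\Om$ we have $|x|^2=2x_N$ and $\nu=x-e_N$, so $X\cdot\nu=0$. The symmetric part of $DX$ is $2(x_N-1)\,\mathrm{Id}$, and $X\cdot x=(x_N-2)|x|^2$. Write $H=|x|^{-s}|u|^q$. Identity \eqref{Poh} becomes
\[
\int_\Om\Big[(x_N-1)\Big(\frac{2N}qH+N\la u^2-(N-2)|\na u|^2\Big)-\frac sq(x_N-2)H\Big]dx=0 .
\]
For each affine function $l$, testing the equation with $lu$ gives $\int l|\na u|^2=\int l(H+\la u^2)$. Since $N-2=2(N-s)/q$ and $s/q<2$, we obtain
\[
2\la\int_\Om u^2dx=\int_\Om x_N\Big(\frac sqH+2\la u^2\Big)dx\ge\frac sq\int_\Om x_N|\na u|^2dx .
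\]
Finally, $\int u^2=-2\int x_Nu\,\pa_Nu$ and $0<x_N<2$ imply $\int u^2\le8\int x_N|\na u|^2$. Thus $\int u^2\le(16q\la/s)\int u^2$, and $u=0$.
\end{proof}

\appendix

\section{Standard estimates for the $p$-Laplacian}\label{SA}

Below, $u$ is a finite energy solution of $-\De_pu=f$ with zero boundary values on a domain $G$, which is a dilate of $\Om$, a half-space or $\R^N$.

\smallskip\noindent\textbf{(A1)} The extensions by zero satisfy $-\De_pu^\pm\le\pm f1_{\{\pm u>0\}}$ and $-\De_p|u|\le|f|$. To see this, test with $\phi\min\{u^\pm/t,1\}$ for $\phi\ge0$ and let $t\to0$. We use this fact without comment.

\smallskip\noindent\textbf{(A2)} There is $\eta_0=\eta_0(N,p)>0$ with the following property. If $0\le w\in W^{1,p}(B_{2r})$ satisfies
\[
-\De_pw\le(\kappa w^{p^*-p}+\Lambda r^{-p})w^{p-1},\qquad\kappa^{N/p}\int_{B_{2r}}w^{p^*}dx\le\eta_0,
\]
then $\sup_{B_r}w^{p-1}\le C(N,p,\Lambda)\fint_{B_{2r}}w^{p-1}dx$. Indeed, one Moser step puts the potential in $L^t$ for some $t>N/p$, and the local bound of \cite{Se,Tr} applies. Compare \cite[Appendix A]{WX}.

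\smallskip\noindent\textbf{(A3)} If $|u|\le M$ and $|f|\le\Lambda r^{-p}M^{p-1}$ in $G\cap B_{2r}$, then, for some $\alpha\in(0,1)$,
\[
r|\na u|+r^{1+\alpha}[\na u]_{C^\alpha}\le CM\quad\text{in }\bar G\cap B_r
\]
by \cite{Lb}. For $G=\rho^{-1}\Om$ the constants are uniform as long as $\rho r$ is bounded.

We have $|x|^{-s}|u|^{q-p}\le|u|^{p^*-p}+|x|^{-p}$. So (A2) and (A3), applied on $B_{|x|/2}(x)$, show that each solution of \eqref{Pe} or \eqref{limit} satisfies
\begin{equation}\label{single}
|x|^m|u|+|x|^{m+1}|\na u|\to0\quad\text{as }x\to0 .
\end{equation}
They also show that such a solution is $C^1$ up to the boundary away from $0$.

\smallskip\noindent\textbf{(A4)} Let $0\le w\in\mathcal D_0^{1,p}(\R^N)$ satisfy $-\De_pw\le g$ on the open set $Z=\{w>0\}$. Then
\[
\int w^{p-1}dx\le C(N,p)|Z|^{p/N}\|g\|_{L^1(Z)} .
\]
Indeed, testing with $\min\{w,t\}$ gives $St^{p-1}|\{w>t\}|^{p/p^*}\le\|g\|_{L^1(Z)}$, and one integrates the distribution function.

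\smallskip\noindent\textbf{(A5)} For solutions of \eqref{Pe}, \eqref{scaled} or \eqref{limit}, and for $X\in C_0^1(\R^N\setminus\{0\};\R^N)$, the Pohozaev--Pucci--Serrin identity for $C^1$ solutions \cite{DMS} reads
\begin{multline}\label{Poh}
\int_G\Big[\Big(F-\frac{|\na u|^p}p\Big)\operatorname{div}X+X\cdot\na_xF+|\na u|^{p-2}DX\,\na u\cdot\na u\Big]dx\\
=\frac{p-1}p\int_{\pa G}|\na u|^pX\cdot\nu\,d\sigma .
\end{multline}
By a cut-off near $0$ and \eqref{single}, it remains true for $X\in C_0^1(\R^N;\R^N)$ with $X(0)=0$ and $X\cdot\nu=O(|x|^2)$. Let $0\le\phi\in C_0^1(\R^N)$, and suppose that $z=0$ or $0\notin\operatorname{supp}\phi$. Taking $X=(x-z)\phi$ and testing the equation with $\phi u$, we get
\begin{multline}\label{locP}
\int_G\phi\big[NF+(x-z)\cdot\na_xF-muf\big]dx-\frac{p-1}p\int_{\pa G}\phi|\na u|^p(x-z)\cdot\nu\,d\sigma\\
\le C\int_G|\na\phi|\Big(|x-z|\big(|\na u|^p+|F|\big)+|u||\na u|^{p-1}\Big)dx .
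\end{multline}

\section{An estimate for the decay exponent}\label{SB}

The bound on $\beta$ for $p\le2$ below is contained in \cite{LMTW}, where further bounds can be found. We include a computation that covers all $p$.

\begin{lem}\label{Lbeta}
We have $\beta\ge\frac{N-p+1}{p-1}$ if $p\ge2$, and $\beta\ge\frac{N-1}{p-1}$ if $p\le2$. Consequently $\beta>m$ and $\ga>1$. Moreover, $\ga>p$ if $N>p+p\max\{p-1,\sqrt{p-1}\}$.
\end{lem}

\begin{proof}
Let $w=x_N^\alpha|x|^{-\alpha-k}$ and $y=|x'|^2/x_N^2$. A direct computation shows that $\De_pw=w|\na w|^{p-2}|x|^{-2}T$ in $\R^N_+$, where
\[
T=(p-1)k^2-(N-p)k-(N-1)\alpha+\alpha y\Big[(p-1)\alpha-1-(p-2)\frac{\alpha^2(1+y)}{k^2+\alpha^2y}\Big].
\]
For $p\ge2$ take $\alpha=\frac1{p-1}$ and $k=\frac{N-p+1}{p-1}$. The first three terms then add up to $\frac{2-p}{p-1}$, and the bracket is nonpositive. For $p\le2$ take $\alpha=1$ and $k=\frac{N-1}{p-1}>1$. The first three terms then cancel, and the bracket equals $(p-2)\frac{k^2-1}{k^2+y}\le0$.

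In both cases $w$ is $p$-superharmonic. Since $\alpha\le1$, we have $\Psi\le Cw$ on the unit hemisphere. Both functions vanish on the flat boundary and at infinity, so $\Psi\le Cw$ for $|x|\ge1$. Hence $\beta\ge k>m$.

By \eqref{gamma}, it follows that $\ga\ge N/p$ for $p\ge2$. For $p\le2$ we get
\[
\ga-1\ge\frac{(N-p)^2+p(p-1)(N-2)}{p(N+p-2)},\qquad\ga-p\ge\frac{(N-p)^2-p^2(p-1)}{p(N+p-2)} .
\]
These inequalities give the remaining assertions.
\end{proof}

\section{An odd map on the unit sphere}\label{SC}

The next lemma makes up for the lack of a compact embedding into $L^{p^*}$ in the proof of Theorem \ref{T2}.

\begin{lem}\label{Lodd}
For every $\eta>0$ there are an integer $d$ and an odd continuous map $\Theta$ from the unit sphere of $W_0^{1,p}(\Om)$ to $\R^d$, such that $\Theta(u)=0$ implies $\|u\|_{p^*}\le\eta$.
\end{lem}

\begin{proof}
Let $\|u\|=1$ and $t>0$. For a dyadic cube $Q\subset\R^N$ of side $\ell$, put $\la_Q(u)=\ell^m\fint_Qu\,dx$. These linear functionals are uniformly bounded. If $|\la_Q(u)|\ge t$, then
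\[
\ell^{m-N}\int_{Q\cap\{2|u|\ge t\ell^{-m}\}}|u|\,dx\ge t/2 .
\]
Summing over $Q$, we see that the number of such cubes is at most
\[
\frac2t\int|u|\sum_{\ell^m\ge t/(2|u|)}\ell^{m-N}dx\le Ct^{-p^*}\int|u|^{p^*}dx\le d,
\]
for an integer $d=d(N,p,t)$. Choose distinct numbers $z_Q\in[0,1]$ and define
\[
\Theta(u)=\sum_Q\operatorname{sign}(\la_Q(u))\,(|\la_Q(u)|-t)^+\,(1,z_Q,\dots,z_Q^{d-1}).
\]
The sum has at most $d$ nonzero terms, so $\Theta$ is odd and Lipschitz.

If $\Theta(u)=0$, Vandermonde's determinant shows that $|\la_Q(u)|\le t$ for all $Q$. We then argue as in Hedberg's inequality \cite{He}. Let $\mathcal M$ be the maximal function of $|\na u|$. Poincar\'e's inequality on nested dyadic cubes gives $|u(x)|\le t\ell^{-m}+C\ell\mathcal M(x)$ for almost every $x$ and every dyadic $\ell$. Optimizing in $\ell$ yields $|u|^{p^*}\le Ct^{p^*-p}\mathcal M^p$. Hence $\int|u|^{p^*}\le Ct^{p^*-p}$, and it remains to take $t$ small.
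\end{proof}

\end{document}
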